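\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1}}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf Proof of #1.}}
\newcommand{\epf}{\hfill$\Box$\par\medskip}

\begin{document}

\title[Generic uniqueness for dislocation equations]{Sharp fronts and generic uniqueness for dislocation equations with velocities of any sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
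We study the nonlocal, non monotone Eikonal Equation of dislocation dynamics. Its weak solutions exist for all time but, for general kernels, their uniqueness was known only for short time or for velocities of constant sign. We make no assumption on the sign. We first construct global solutions whose front has measure zero at every time. We then prove that, for a dense $G_\delta$ set of spatially uniform applied stresses $\lambda\in C([0,T])$, the weak solution is unique and classical on the whole of $[0,T]$. An example shows that constant stresses do not suffice. Finally, for nonnegative velocities, we prove uniqueness without any semiconvexity assumption.
\end{abstract}

\maketitle

\section{Introduction}

A dislocation is a line defect of a crystal. It glides in a plane under the action of its own elastic field and of exterior stresses. In the model of Rodney, Le Bouar and Finel \cite{rlf}, the line bounds a set $\Omega_t\subset\R^N$ ($N=2$ in physics) and has normal velocity
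$$
V_n=c_0\star\1_{\overline\Omega_t}+c_1+\lambda(t).
$$
Here $\star$ is the convolution in space, the kernel $c_0(x,t)$ describes the self-force, and $c_1(x,t)$ is an exterior field. We have singled out a spatially uniform applied stress $\lambda$, which will be our parameter. The level-set formulation reads
\begin{equation}\label{dislo}
\left\{\begin{array}{ll}
\dfrac{\partial u}{\partial t}=\big(c_0(\cdot,t)\star\1_{\{u(\cdot,t)\ge0\}}+c_1+\lambda(t)\big)|Du| &\mbox{in }\R^N\times(0,T),\\[2mm]
u(\cdot,0)=u_0&\mbox{in }\R^N.
\end{array}\right.
\end{equation}
The physical kernel changes sign, so there is no inclusion principle.

Short time existence and uniqueness are due to Alvarez, Hoch, Le Bouar and Monneau \cite{ahlm}; see also Barles, Ley and Mitake \cite{blm}. For nonnegative velocities, global results were obtained in \cite{acm,bl} under semiconvexity and interior ball conditions. Barles, Cardaliaguet, Ley and Monneau \cite{bclm} then introduced weak solutions and proved that they exist for all time \cite[Theorem 1.2]{bclm}. They proved uniqueness under second order bounds on $c_0,c_1$, when the velocity is bounded below by a positive constant, or is nonnegative and $u_0$ is semiconvex \cite[Theorem 1.3]{bclm}. In the first of these two cases the second order bounds were removed by Barles, Cardaliaguet, Ley and Monteillet \cite{bclmt}.

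When the velocity changes sign, the front may fatten and uniqueness may fail \cite[Example 3.1]{bclm}. Two questions then arise, which to our knowledge have remained open. In a weak solution, the indicator function of $\Omega_t$ is replaced by a density with values in $[0,1]$: is there always a global solution which is a true moving set? And is non-uniqueness exceptional? The aim of this paper is to answer both questions positively.

\subsection{Velocities of arbitrary sign}

We write $|A|$ for the Lebesgue measure of $A$ and set $\cN_r(A)=A+\Bb(0,r)$. For $A\subset\R^N\times[0,T]$, $A(t)$ is the section at time $t$. The following definition comes from \cite{bclm}.

\begin{Definition}{\bf (Weak and classical solutions)}\\
Let $\lambda\in L^\infty(0,T)$. A bounded Lipschitz function $u$ is a weak solution of \eqref{dislo} if there is a measurable $\chi$, with $\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}$ a.e., such that $u$ is the $L^1$-viscosity solution of
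$$
u_t=(c_0\star\chi+c_1+\lambda)|Du|,\qquad u(\cdot,0)=u_0.
$$
It is classical if moreover $\{u=0\}$ is negligible in $\R^N\times[0,T]$.
\end{Definition}

We keep the basic assumptions of \cite{bclm}, stated on the closed interval $[0,T]$. The time $T>0$ is arbitrary.

\medskip\noindent{\bf (H0)} $u_0:\R^N\to[-1,1]$ is Lipschitz and equals $-1$ outside some ball $B(0,R_0)$.

\medskip\noindent{\bf (H1)} $c_0\in C([0,T];L^1(\R^N))$, with $|c_0(\cdot,t)|_{L^1}\le M_0$ and $|D_xc_0(\cdot,t)|_{L^1}\le L_0$. The function $c_1$ is continuous, bounded by $M_1$ and $L_1$-Lipschitz in $x$.

\medskip
We set $L=L_0+L_1$, which we may take positive. Our first result strengthens the existence theorem of \cite{bclm}.

\begin{Theorem}\label{th:exist}{\bf (Global solutions with a sharp front)}\\
Assume {\bf (H0)}-{\bf (H1)}, let $\lambda\in C([0,T])$ and suppose that $\Sigma_0=\partial\{u_0>0\}$ is negligible. Then there are a relatively open set $O$ and a compact set $K$, with $O\subset K\subset\R^N\times[0,T]$, $O(0)=\{u_0>0\}$ and $K(0)=\overline{O(0)}$, such that:
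\begin{itemize}
\item[(i)] for some $C,\gamma>0$, all $t\in[0,T]$ and all $r\in(0,1]$,
$$|\cN_r(K(t)\setminus O(t))|\le|\cN_{C\sqrt r}(\Sigma_0)|+Cr^\gamma;$$
\item[(ii)] the velocity $\bar c=c_0\star\1_K+c_1+\lambda$ is continuous, $\1_K$ is a viscosity subsolution and $\1_O$ a viscosity supersolution of $w_t=\bar c|Dw|$;
\item[(iii)] problem \eqref{dislo} has a weak solution with $\chi=\1_K$.
\end{itemize}
\end{Theorem}

We say that a continuous function $v_0$ on $\R^N$ is \emph{regular} if
$$\overline{\{v_0>0\}}=\{v_0\ge0\}\quad\mbox{and}\quad\overline{\{v_0<0\}}=\{v_0\le0\}.$$
For uniqueness we use two more assumptions. The first one is also made in the uniqueness theorems of \cite{bclm,bclmt} quoted above.

\medskip\noindent{\bf (HB)} $|c_0|\le m_0$ for some constant $m_0>0$.

\medskip\noindent{\bf (HR)} $u_0$ is regular and $\displaystyle\int_0^1|\cN_r(\{u_0=0\})|\,\frac{dr}{r}<\infty$.

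\medskip
The integral is finite for every initial front of upper Minkowski dimension less than $N$. Our main result is the following.

\begin{Theorem}\label{th:gen}{\bf (Generic uniqueness for all time)}\\
Assume {\bf (H0)}, {\bf (H1)}, {\bf (HB)} and {\bf (HR)}. The set $\mathcal G$ of those $\lambda\in C([0,T])$ for which \eqref{dislo} has exactly one weak solution on $[0,T]$, this solution being classical, is a dense $G_\delta$ subset of $C([0,T])$.

Moreover, if $\lambda_n\to\lambda\in\mathcal G$ uniformly, any weak solutions associated with $\lambda_n$ converge uniformly to the solution associated with $\lambda$.
\end{Theorem}

\begin{Remark}\rm\ \\
1. The data $u_0,c_0,c_1$ are fixed, and only a function of time is perturbed. No sign is imposed on the kernel or on the velocity. No second order bound and no lower gradient bound is used.\\
2. One cannot take all $\lambda$, by \cite[Example 3.1]{bclm}. Nor can one take generic, or almost all, \emph{constant} $\lambda$: in Example \ref{ex}, uniqueness fails for a whole interval of constants.\\
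3. The regularity of $u_0$ is necessary. Suppose that $u_0(x_0)=0$ and $u_0\le0$ near $x_0$. If $\lambda>M_0+M_1+1$, every weak solution vanishes on $\{|x-x_0|\le t\}$ for small $t$, so none is classical. The case $u_0\ge0$ near $x_0$ is symmetric.\\
4. We do not know whether the integral condition in {\bf (HR)} can be replaced by $|\{u_0=0\}|=0$, nor whether $\mathcal G$ is also large in a measure-theoretic sense.
\end{Remark}

\subsection{Nonnegative velocities}

For expanding fronts no perturbation is needed, even if the velocity is only Lipschitz and is allowed to vanish. We use an interior cone condition.

\medskip\noindent{\bf (HC)} There are $h_0,\vartheta_0\in(0,1)$ such that, for each $x\in\{u_0=0\}$, some unit vector $\nu$ satisfies $B(x-h\nu,\vartheta_0h)\subset\{u_0>0\}$ for all $h\in(0,h_0]$.

\begin{Theorem}\label{th:pos}{\bf (Uniqueness without semiconvexity)}\\
Assume {\bf (H0)}, {\bf (H1)}, {\bf (HB)} and {\bf (HC)}. Let $\lambda=0$ and suppose that $c_0\star\chi+c_1\ge0$ for every measurable $\chi$ with values in $[0,1]$. Then \eqref{dislo} has a unique weak solution, and it is classical.
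\end{Theorem}

This contains \cite[Theorem 1.3 (ii)]{bclm}. Indeed, the semiconvexity and the lower gradient bound assumed there provide, at each point of $\{u_0=0\}$, a tangent ball of fixed radius inside $\{u_0>0\}$. The case of a vanishing velocity is not covered by \cite{bclmt}.

\subsection{Organization of the paper}

Section \ref{sec:local} collects comparison results for the local equation. In Section \ref{sec:exist} we show that a front moving with a Lipschitz velocity of any sign remains porous, and we deduce Theorem \ref{th:exist}.

Theorem \ref{th:gen} is proved in Section \ref{sec:gen}. For flows with an inclusion principle, generic uniqueness classically comes from the fact that ordered solutions have disjoint fronts; see \cite{tz} for a recent instance. Here solutions are not ordered. We show that, on a short time interval, they become ordered once their parameters differ by more than a certain scale. A covering argument, as in the proof of the Hardy--Littlewood maximal inequality, shows that this scale is zero for most parameters. Porosity allows us to repeat the argument with a fixed time step. The norm we use is that of Nagumo's uniqueness criterion \cite{nagumo}, and the final category argument follows the scheme of Orlicz \cite{orlicz} for ordinary differential equations.

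Section \ref{sec:pos} contains the proof of Theorem \ref{th:pos}.

\section{Comparison results for the local eikonal equation}\label{sec:local}

A \emph{velocity} is a bounded measurable function $b(x,t)$ which is $L$-Lipschitz in $x$. For bounded Lipschitz $v_0$, we consider
\begin{equation}\label{eik}
v_t=b(x,t)|Dv|\quad\mbox{in }\R^N\times(0,T),\qquad v(\cdot,0)=v_0.
\end{equation}
The following facts are standard. We refer to \cite{ishii}, to \cite[Section 2 and Appendix A]{bclm} and, for (iii), to Barles \cite{barles}.

\begin{Theorem}\label{basic}
Problem \eqref{eik} has a unique $L^1$-viscosity solution $S[b]v_0$, which is the usual viscosity solution if $b$ is continuous. Moreover:
\begin{itemize}
\item[(i)] it is Lipschitz, with a constant depending only on $|Dv_0|_\infty$, $|b|_\infty$, $L$ and $T$, and it has the semigroup property;
\item[(ii)] it is nondecreasing in $b$ and in $v_0$; one has $S[-b](-v_0)=-S[b]v_0$, and $S[b](\psi\circ v_0)=\psi\circ S[b]v_0$ for nondecreasing Lipschitz $\psi$;
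\item[(iii)] if $b_n$ are uniformly bounded velocities with $\int_0^tb_n(x,s)ds\to\int_0^tb(x,s)ds$ for all $(x,t)$, and if $v_{0,n}\to v_0$ uniformly, then $S[b_n]v_{0,n}\to S[b]v_0$ locally uniformly.
\end{itemize}
\end{Theorem}

In this section $v=S[b]v_0$. If $|b|\le M$, comparison with the velocities $\pm M$ gives
\begin{equation}\label{speed}
\min_{\Bb(x,M(t-s))}v(\cdot,s)\le v(x,t)\le\max_{\Bb(x,M(t-s))}v(\cdot,s)\qquad(s\le t).
\end{equation}

\begin{Lemma}\label{lem:dil}{\bf (Dilations)}\\
Let $\rho\ge0$ be Lipschitz on $[0,T]$ and $w(x,t)=\max_{\Bb(x,\rho(t))}v(\cdot,t)$. Then $w\le S[b+\dot\rho+L\rho]\,w(\cdot,0)$.
\end{Lemma}

\pf{Lemma \ref{lem:dil}}
By Theorem \ref{basic} (iii) we may assume that $b$ is continuous and that $\rho$ is $C^1$ and positive. It is enough to check that $w$ is a subsolution. Let $w-\varphi$ have a local maximum at $(x,t)$, and write $w(x,t)=v(y,t)$ with $y=x+\rho(t)\xi$, $|\xi|\le1$. Then $v(y',t')-\varphi(y'-\rho(t')\xi,t')$ has a local maximum at $(y,t)$. Hence, at $(x,t)$,
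$$\varphi_t-\dot\rho\,\xi\cdot D\varphi\le b(y,t)|D\varphi|\le(b(x,t)+L\rho)|D\varphi|.$$
Since $w(\cdot,t)\ge w(x,t)$ on $\Bb(y,\rho(t))$, the restriction of $\varphi(\cdot,t)$ to this ball has a local minimum at $x$. So either $D\varphi=0$, or $|\xi|=1$ and $D\varphi$ is a positive multiple of $\xi$. In both cases $\xi\cdot D\varphi=|D\varphi|$, and the result follows.
\epf

\begin{Lemma}\label{lem:ball}{\bf (Moving balls)}\\
Let $y\in\R^N$ and let $\rho\ge0$ be Lipschitz on a subinterval of $[0,T]$. If $\dot\rho+L\rho\le b(y,\cdot)$ a.e., then $\min_{\Bb(y,\rho(t))}v(\cdot,t)$ is nondecreasing in $t$. If $\dot\rho+L\rho\le-b(y,\cdot)$ a.e., then $\max_{\Bb(y,\rho(t))}v(\cdot,t)$ is nonincreasing.
\end{Lemma}

\pf{Lemma \ref{lem:ball}}
By symmetry and the semigroup property, it suffices to prove $w(y,t)\le w(y,0)$ in the second case, with $w$ as above. Here $b+\dot\rho+L\rho\le\min(L|x-y|,C)$ for some $C$. If $A$ is the Lipschitz constant of $w(\cdot,0)$, the function $w(y,0)+Ae^{Lt}|x-y|$ is a supersolution for the latter velocity. By Lemma \ref{lem:dil} it lies above $w$.
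\epf

For a bounded measurable $f:[0,\tau]\to[0,\infty)$ we set
$$\|f\|_\tau=\sup_{0<t\le\tau}\frac1t\int_0^tf(s)\,ds.$$

\begin{Lemma}\label{lem:av}{\bf (Comparison in the mean)}\\
Let $L\tau\le\log2$ and $\e\ge0$. If $b'$ is a velocity such that $b'\ge b+\e-f(t)$, with $\|f\|_\tau\le\e/2$, then $S[b]v_0\le S[b']v_0$ in $\R^N\times[0,\tau]$.
\end{Lemma}

\pf{Lemma \ref{lem:av}}
The function $\rho(t)=e^{-Lt}\int_0^te^{Ls}(\e-f(s))ds$ is nonnegative, because $1\le e^{Ls}\le2$. We have $\rho(0)=0$ and $b+\dot\rho+L\rho\le b'$. Lemma \ref{lem:dil} gives $v\le w\le S[b']v_0$.
\epf

\begin{Lemma}\label{lem:strict}{\bf (Strict inclusion)}\\
Let $v_0$ be regular and satisfy {\bf (H0)}, and let $b$ be continuous at each point of $\R^N\times\{0\}$. Let $\e>0$ and $v^\e=S[b+\e]v_0$. Then $\{v(\cdot,t)\ge0\}\subset\{v^\e(\cdot,t)>0\}$ for every $t>0$.
\end{Lemma}

\pf{Lemma \ref{lem:strict}}
We may assume that $\{v_0\ge0\}\ne\emptyset$.

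\step{1. Small times.} Let $d=\dist(\cdot,\{v_0\le0\})-\dist(\cdot,\{v_0\ge0\})$. Fix $x_0$ and $\beta<b(x_0,0)$. We claim that, for $(x,t)$ close to $(x_0,0)$ with $t>0$,
$$d(x)>-\beta t\ \Longrightarrow\ v(x,t)>0.$$
If $\beta\le0$, then $v_0>0$ on $\Bb(x,|\beta|t)$, and we apply Lemma \ref{lem:ball} at $x$ with $\rho(s)=|\beta|(t-s)$. If $\beta>0$, regularity gives $y\in\Bb(x,\beta t)$ with $v_0(y)>0$, and we apply it at $y$ with $\rho(s)=\beta s$. This proves the claim. Symmetrically, if $\beta>b(x_0,0)$, then $d(x)<-\beta t$ implies $v(x,t)<0$.

With $b_0=b(x_0,0)$ we get, near $(x_0,0)$,
$$v(x,t)\ge0\ \Longrightarrow\ d(x)\ge-(b_0+\tfrac\e3)t>-(b_0+\tfrac{2\e}3)t\ \Longrightarrow\ v^\e(x,t)>0.$$
As $\{v\ge0\}$ is compact, the inclusion holds at all small times $s>0$.

\step{2. Later times.} Fix such an $s$. For some $\eta\in(0,1)$ we have $v^\e(\cdot,s)\ge\eta$ on $\{v(\cdot,s)\ge-\eta\}$. Let $\psi$ be Lipschitz and nondecreasing, with $\psi(r)=r$ for $r\le-\eta$ and $\psi(r)=\eta$ for $r\ge0$. Since $v\le v^\e$, we have $\psi(v)\le v^\e$ at time $s$, hence at all later times. Thus $v^\e\ge\eta$ where $v\ge0$.
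\epf

\section{Porosity of the fronts and existence of sharp solutions}\label{sec:exist}

Let $v=S[b]v_0$. We call $\{v(\cdot,t)>0\}$ the phase $+1$ and $\{v(\cdot,t)\le0\}$ the phase $-1$ at time $t$. A set is \emph{pure at time $t$} if it lies in one phase. The idea of the next lemma is that a displacement large enough to destroy a pure ball creates another one nearby.

\begin{Lemma}\label{lem:pure}{\bf (Persistence of pure balls)}\\
Let $0\le t-s\le1/(16L)$. If $\Bb(y,r)$ is pure at time $s$, there is $z\in\Bb(y,r)$ such that $\Bb(z,r/8)$ is pure at time $t$.
\end{Lemma}

\pf{Lemma \ref{lem:pure}}
Set $g(\tau)=\int_\tau^tb(y,\tau')d\tau'$.

\step{1. Small displacements.} Suppose that, for some $\sigma\in[s,t]$, we have $|g|\le r/4$ on $[\sigma,t]$ and $\Bb(y,r)$ lies in the phase $\iota\in\{\pm1\}$ at time $\sigma$. On $[\sigma,t]$, the function
$$\rho(\tau)=r+\iota\,(g(\sigma)-g(\tau))-2Lr(\tau-\sigma)$$
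takes values in $[3r/8,3r/2]$, so $\dot\rho+L\rho\le\iota\, b(y,\cdot)$. By Lemma \ref{lem:ball}, $\Bb(y,3r/8)$ is pure at time $t$. With $\sigma=s$, this settles the case where $|g|\le r/4$ on $[s,t]$.

\step{2. Large displacements.} Otherwise let $s'$ be the last time in $[s,t]$ at which $|g|=r/4$, and let $\iota$ be the sign of $g(s')$. Then $|g|\le r/4$ on $[s',t]$. Let $\sigma$ be a maximum point on $[s',t]$ of
$$h(\tau)=\iota\, g(\tau)-2Lr(t-\tau).$$
If $\Bb(y,r)$ is pure at time $\sigma$, Step 1 applies. If not, this ball contains a point $z$ of the phase $\iota$ at time $\sigma$. On $[\sigma,t]$ put $\rho=h(\sigma)-h$. Then $0\le\rho\le r$, $\rho(\sigma)=0$ and
$$\dot\rho+L\rho\le\iota\, b(y,\cdot)-Lr\le\iota\, b(z,\cdot).$$
By Lemma \ref{lem:ball}, $\Bb(z,\rho(t))$ lies in the phase $\iota$ at time $t$. Finally $\rho(t)=h(\sigma)\ge h(s')\ge r/8$.
\epf

\begin{Proposition}\label{prop:tube}{\bf (Volume near the front)}\\
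Assume {\bf (H0)}, let $\Sigma_0=\partial\{u_0>0\}$ and $M>0$. Let $\omega(r)$ be the supremum of $|\cN_r(\partial\{S[b]u_0(\cdot,t)>0\})|$ over all $t\in[0,T]$ and all velocities with $|b|\le M$. Then
$$\omega(r)\le|\cN_{C\sqrt r}(\Sigma_0)|+Cr^\gamma\qquad(0<r\le1),$$
where $\gamma>0$ depends only on $N$ and $LT$, and $C$ only on $N,L,T,M,R_0$.
\end{Proposition}

\pf{Proposition \ref{prop:tube}}
Fix $b$ and $t$, and let $\Sigma=\partial\{S[b]u_0(\cdot,t)>0\}$. Put $n=\lceil16LT\rceil$ and $\theta=8^{-n}$. Applying Lemma \ref{lem:pure} $n$ times, we see that if $\Bb(y,R)$ is pure at time $0$, then $B(y,2R)$ contains an open ball of radius $\theta R$ which misses $\Sigma$.

We conclude by the usual counting argument for porous sets. Fix an integer $k>4\sqrt N/\theta$ and define $\gamma$ by $k^{-2\gamma}=1-k^{-N}$. A closed cube $Q$ of side $\ell$ which misses $\Sigma_0$ is pure at time $0$. Taking $R=\ell/4$, we find that one of its $k^N$ subcubes of side $\ell/k$ misses $\Sigma$. By iteration, $\Sigma\cap Q$ is covered by $(k^N-1)^j$ cubes of side $\ell k^{-j}$. Take $\ell=\sqrt r$ and $j\ge0$ such that $r\le\ell k^{-j}<kr$. Then
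$$|\cN_r(\Sigma\cap Q)|\le3^Nk^{-2\gamma j}|Q|\le3^Nk^{2\gamma}r^\gamma|Q|.$$
We sum over the cubes of a grid of side $\sqrt r$ which miss $\Sigma_0$ and meet $\Sigma$, recalling that $\Sigma\subset\Bb(0,R_0+MT)$. For the cubes which meet $\Sigma_0$, we use $\cN_r(Q)\subset\cN_{(\sqrt N+1)\sqrt r}(\Sigma_0)$.
\epf

\pf{Theorem \ref{th:exist}}
We absorb $\lambda$ into $c_1$ and take $M=M_0+M_1+1$. As $\Sigma_0$ is compact and negligible, $\omega(r)\to0$ when $r\to0$. We assume $\Sigma_0\ne\emptyset$; otherwise $O=K=\emptyset$ will do.

\step{1. A delayed equation.} We define, successively on intervals of length $1/n$,
$$u_n=S[b_n]u_0,\quad\chi_n=\1_{\{u_n>0\}},\quad b_n(\cdot,t)=c_0(\cdot,t)\star\chi_n\big(\cdot,(t-\tfrac1n)^+\big)+c_1(\cdot,t).$$
Let $\Sigma_n(s)=\partial\{u_n(\cdot,s)>0\}$. By \eqref{speed}, for $s\le t$,
\begin{equation}\label{same}
\chi_n(x,t)=\chi_n(x,s)\quad\mbox{if }x\notin\cN_{M(t-s)}(\Sigma_n(s)).
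\end{equation}
Hence $|\chi_n(\cdot,t)-\chi_n(\cdot,s)|_{L^1}\le\omega(M(t-s))$, and $b_n$ is continuous. The functions $\min(1,ku_n^+)$ solve $w_t=b_n|Dw|$ and increase to $\chi_n$ as $k\to\infty$. As in \cite{bss}, half-relaxed limits show that $\chi_n$ is a supersolution and that its upper semicontinuous envelope is a subsolution.

\step{2. The limit sets.} Let $Z_n$ be the boundary of $\{u_n>0\}$ relative to $\R^N\times[0,T]$. Along a subsequence, $Z_n$ converges to a compact set $Z$ in the Hausdorff distance. On a compact connected set disjoint from $Z$, $\chi_n$ is constant for large $n$. After a diagonal extraction, $\chi_n$ therefore converges locally uniformly to $0$ or to $1$ on each component of the complement of $Z$. Let $O$ be the union of the components where the limit is $1$, and let $K=O\cup Z$. The upper and lower half-relaxed limits of $\chi_n$ are $\1_K$ and $\1_O$.

By \eqref{same}, $Z_n(t)\subset\cN_{M(t-s)}(\Sigma_n(s))$ whenever $s<t$ or $s=0$. Taking $s=0$ gives $Z(0)=\Sigma_0$, and the initial conditions follow. Taking $s=(t-\frac r{2M})^+$ and using the Hausdorff convergence gives $Z(t)\subset\cN_r(\Sigma_n(s))$ for large $n$. So $|\cN_r(Z(t))|\le\omega(2r)$, which yields (i).

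\step{3. The limit equation.} Let $(x_n,t_n)\to(x,t)$. Since $|Z(t)|=0$, the functions $\chi_n(\cdot,(t_n-\frac1n)^+)$ tend to $\1_{K(t)}$ a.e. Thus $b_n(x_n,t_n)\to\bar c(x,t)$. It follows that $\bar c$ is continuous and that $b_n\to\bar c$ locally uniformly. Now (ii) follows by stability. Finally $u_n\to u=S[\bar c]u_0$ uniformly, so $\{u>0\}\subset K\subset\{u\ge0\}$. This is (iii).
\epf

\section{Generic uniqueness of weak solutions}\label{sec:gen}

The main step concerns constant stresses on a short time interval. We set
$$M=M_0+M_1+1,\qquad\bar\e=2+2M_0,\qquad M'=M+\bar\e.$$

\begin{Proposition}\label{prop:step}{\bf (Measure of the set of bad stresses)}\\
Assume {\bf (H1)} and {\bf (HB)}. Let $v_0$ be regular and satisfy {\bf (H0)}. Let $0<\tau\le T$ with $L\tau\le\log2$, and suppose that
$$D:=\int_0^\tau|\cN_{M't}(\{v_0=0\})|\,\frac{dt}t<\infty.$$
Then, for all constants $\lambda\in[-1,1]$ outside a set of outer measure at most $400\,m_0D$, problem \eqref{dislo} with initial datum $v_0$ has a unique weak solution $v$ on $[0,\tau]$, this solution is classical, and $v(\cdot,\tau)$ is regular.
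\end{Proposition}

\pf{Proposition \ref{prop:step}}
We write $S[b]$ for $S[b]v_0$. Space-time sets are taken in $\R^N\times(0,\tau]$, equipped with the measure $\mu=dx\,dt/t$.

\step{1. The critical scale.} For each $\lambda\in[-1,1]$ choose a weak solution $v_\lambda=S[b_\lambda]$, with $b_\lambda=c_0\star\chi_\lambda+c_1+\lambda$. By Theorem \ref{th:exist} we can do so with $b_\lambda$ continuous. For $0\le\e\le\bar\e$, let
$$\cT(\lambda,\e)=\{S[b_\lambda-\e]\le0\le S[b_\lambda+\e]\}.$$
By \eqref{speed}, all these sets lie in $W=\{(x,t):x\in\cN_{M't}(\{v_0=0\})\}$, and $\mu(W)=D$. With the convention $\sup\emptyset=0$, we define
$$\e(\lambda)=\sup\Big\{\e\in(0,\bar\e]:\ \mu(\cT(\lambda,\e))>\frac{\e}{10m_0}\Big\}.$$

\step{2. The nonlocal term is weak above the critical scale.} Let $v=S[b]$ be any weak solution for some $\lambda'\in[-1,1]$, with density $\chi$. Set
$$\Delta=|\lambda'-\lambda|,\qquad f(t)=|(c_0\star(\chi-\chi_\lambda))(\cdot,t)|_\infty,\qquad E=\|f\|_\tau.$$
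We claim that
\begin{equation}\label{key}
\Delta+2E>\e(\lambda)\ \Longrightarrow\ E\le\Delta/8.
\end{equation}
Let $\e=\Delta+2E$. Since $E\le M_0$, we have $\e\le\bar\e$. From $|b-b_\lambda|\le\Delta+f$ we get
$$b_\lambda+\e\ge b+2E-f\qquad\mbox{and}\qquad b\ge(b_\lambda-\e)+2E-f.$$
Lemma \ref{lem:av} gives $S[b_\lambda-\e]\le v\le S[b_\lambda+\e]$. The same bounds hold for $v_\lambda$, so $\chi=\chi_\lambda$ a.e. outside $\cT(\lambda,\e)$. By {\bf (HB)},
$$E\le\sup_{0<t\le\tau}\frac{m_0}t\int_0^t|\cT(\lambda,\e)(s)|\,ds\le m_0\,\mu(\cT(\lambda,\e)).$$
If $\e>\e(\lambda)$, the right-hand side is at most $(\Delta+2E)/10$. This proves \eqref{key}.

\step{3. Distant parameters give ordered solutions.} Suppose that $\Delta=\lambda'-\lambda>\e(\lambda)$, and take $v=v_{\lambda'}$ in Step 2. Then
$$b_{\lambda'}-\tfrac\Delta4\ge\big(b_\lambda+\tfrac\Delta2\big)+\tfrac\Delta4-f\qquad\mbox{with}\qquad\|f\|_\tau\le\tfrac\Delta8.$$
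Lemmas \ref{lem:strict} and \ref{lem:av} yield
\begin{equation}\label{order}
\{S[b_\lambda+\tfrac\Delta4]\ge0\}\subset\{S[b_\lambda+\tfrac\Delta2]>0\}\subset\{S[b_{\lambda'}-\tfrac\Delta4]>0\}.
\end{equation}
In particular $\cT(\lambda,\e)\cap\cT(\lambda',\e')=\emptyset$ if $\e,\e'\le\Delta/4$.

\step{4. A covering argument.} Let $\mathcal B=\{\lambda:\e(\lambda)>0\}$. For $\lambda\in\mathcal B$ choose $\e_\lambda\in(\e(\lambda)/2,\e(\lambda)]$ such that $\e_\lambda<10m_0\,\mu(\cT(\lambda,\e_\lambda))$. By Vitali's covering lemma, there is an at most countable set $J\subset\mathcal B$ such that the intervals $[\lambda-4\e_\lambda,\lambda+4\e_\lambda]$, $\lambda\in J$, are disjoint and their fivefold dilates cover $\mathcal B$.

If $\lambda<\lambda'$ belong to $J$, then $\lambda'-\lambda>4\e_\lambda+4\e_{\lambda'}>\e(\lambda)$. By Step 3 the sets $\cT(\lambda,\e_\lambda)$, $\lambda\in J$, are disjoint. The outer measure of $\mathcal B$ is therefore at most
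$$40\sum_{\lambda\in J}\e_\lambda\le400\,m_0\sum_{\lambda\in J}\mu(\cT(\lambda,\e_\lambda))\le400\,m_0\,\mu(W)=400\,m_0D.$$

\step{5. Uniqueness for $\lambda\notin\mathcal B$.} Apply Step 2 to any weak solution $v$ with $\lambda'=\lambda$. Since $\Delta=\e(\lambda)=0$, \eqref{key} excludes $E>0$. Thus $b=b_\lambda$ for a.e. $t$, and $v=v_\lambda$. Moreover $\mu(\{v_\lambda=0\})\le\mu(\cT(\lambda,\e))\le\e/(10m_0)$ for all small $\e>0$, so $v_\lambda$ is classical.

\step{6. Regularity at the final time.} Let $O_\lambda=\{v_\lambda(\cdot,\tau)>0\}$ and $K_\lambda=\{v_\lambda(\cdot,\tau)\ge0\}$. By \eqref{order}, $K_\lambda\subset O_{\lambda'}$ whenever $\lambda\notin\mathcal B$ and $\lambda<\lambda'$. If $v_\lambda(\cdot,\tau)$ is not regular, there is a ball $U$, with rational center and radius, such that
$$\big(U\cap K_\lambda\ne\emptyset\mbox{ and }U\cap O_\lambda=\emptyset\big)\quad\mbox{or}\quad\big(U\subset K_\lambda\mbox{ and }U\not\subset O_\lambda\big).$$
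For a given $U$, each alternative holds for at most one $\lambda\notin\mathcal B$. So only countably many more parameters have to be removed.
\epf

\pf{Theorem \ref{th:gen}}

\step{1. An upper semicontinuous defect.} For $\lambda\in L^\infty(0,T)$, let $\Phi(\lambda)$ be the supremum, over all pairs $u,u'$ of weak solutions, of the space-time measure $|\{u\ge0\}\cap\{u'\le0\}|$. If $\Phi(\lambda)=0$, all weak solutions are classical and have the same $\chi$ a.e., so they coincide. Conversely, $\Phi(\lambda)=0$ if the weak solution is unique and classical. Since weak solutions exist for continuous $\lambda$, we have $\mathcal G=\{\lambda\in C([0,T]):\Phi(\lambda)=0\}$.

Let $\lambda_n$ be uniformly bounded and converge to $\lambda$ in $L^1$, and let $u_n$ be associated weak solutions. Along a subsequence, $u_n\to u$ uniformly and $\chi_n\to\chi$ weakly-$*$. Then $\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}$ a.e., and Theorem \ref{basic} (iii) shows that $u$ is a weak solution for $\lambda$. This proves the last assertion of the theorem.

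Let $u_n'\to u'$ be a second such sequence. For $\eta\in(0,1)$ and large $n$, the set $\{u_n\ge0\}\cap\{u'_n\le0\}$ lies in the bounded set $\{u\ge-\eta\}\cap\{u'\le\eta\}$. Letting $\eta\to0$, we obtain
\begin{equation}\label{usc}
\limsup_{n\to\infty}\Phi(\lambda_n)\le\Phi(\lambda).
\end{equation}

\step{2. Piecewise constant perturbations.} Let $\lambda^0\in C([0,T])$ and $a\in(0,1)$. We construct a step function $\lambda^1$ with $|\lambda^1|\le a$ and $\Phi(\lambda^0+\lambda^1)=0$.

We absorb $\lambda^0$ into $c_1$, and define $M$, $M'$ and $\omega$ accordingly. By Proposition \ref{prop:tube}, {\bf (HR)} and the change of variable $s=C\sqrt r$, the integral $\int_0^1\omega(r)\,dr/r$ is finite. So we can choose $\tau=T/n$ such that
$$L\tau\le\log2\qquad\mbox{and}\qquad400\,m_0\int_0^{M'\tau}\omega(r)\,\frac{dr}r<2a.$$
Suppose that $\lambda^1$ has been defined on $[0,j\tau)$, that the weak solution $u$ is unique and classical on $[0,j\tau]$, and that $v_0=u(\cdot,j\tau)$ is regular. This is true for $j=0$. The function $v_0$ satisfies {\bf (H0)} with a larger radius. By regularity $\{v_0=0\}=\partial\{u(\cdot,j\tau)>0\}$, and therefore $|\cN_r(\{v_0=0\})|\le\omega(r)$ for all $r$.

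Proposition \ref{prop:step}, applied from time $j\tau$, now provides a constant in $[-a,a]$ for which the solution on $[j\tau,(j+1)\tau]$ is unique, classical, and regular at the final time. We take it as the value of $\lambda^1$ on this interval. By the semigroup property, the induction hypothesis holds for $j+1$. After $n$ steps we reach $T$.

\step{3. Conclusion.} By \eqref{usc}, the sets $\mathcal U_k=\{\lambda\in C([0,T]):\Phi(\lambda)<1/k\}$ are open. With $\lambda^0,a,\lambda^1$ as in Step 2, choose continuous functions $\lambda_m$ such that $|\lambda_m|\le a$ and $\lambda_m\to\lambda^1$ in $L^1$. By \eqref{usc}, $\lambda^0+\lambda_m\in\mathcal U_k$ for large $m$. Hence $\mathcal U_k$ is dense, and Baire's Theorem applies to $\mathcal G=\bigcap_k\mathcal U_k$.
\epf

Letting $\tau\to0$ in Proposition \ref{prop:step} shows that, under the assumptions of Theorem \ref{th:gen}, almost every constant stress gives uniqueness on some initial time interval. This is false for large times, because the nonlocal term can cancel the effect of the stress. We show this using the fattening mechanism of \cite{bss} and \cite[Example 3.1]{bclm}.

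\begin{Example}\label{ex}\rm (Non-uniqueness for an interval of constant stresses)\\
Let $N=1$, $T=2$, $(p_1,p_2,p_3,p_4)=(0,20,60,140)$ and
$$u_0(x)=\max\big(-1,\max_i(1-|x-p_i|)\big).$$
Let $c_0\in C_c^\infty(\R)$ be independent of time and constant on each interval $[20j-6,20j+6]$, $j\in\mathbb Z$. We take the values $-\frac34,-2,\frac1{10}$ for $j=1,2,4$, and $0$ for the other $j$. Let $c_1$ be smooth, compactly supported in $x$, and equal to $0,\frac32,2+2t,0$ on $[p_i-4,p_i+4]$ for $i=1,2,3,4$. All the assumptions of Theorem \ref{th:gen} hold.

Fix a constant $\lambda$ with $|\lambda|\le\frac1{10}$. Let $\zeta(t)=1$ on $[0,1]$, and let $\zeta\equiv0$ or $\zeta\equiv1$ on $(1,2]$. The functions
\begin{align*}
x_1&=1+\lambda t,&x_2&=1+\lambda(t-\tfrac34t^2),\\
x_3&=(1-t)^2(1+\lambda t),&x_4&=1+\lambda t+\tfrac15\textstyle\int_0^t\zeta x_3\,ds
\end{align*}
take values in $[0,2]$, and their only zero is $x_3(1)=0$. They satisfy
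$$\dot x_1=\lambda,\quad\dot x_2=\lambda+\tfrac32-\tfrac32x_1,\quad\dot x_3=\lambda+2+2t-4x_2,\quad\dot x_4=\lambda+\tfrac15\zeta x_3.$$
Let $\chi(\cdot,t)$ be equal to $1$ on $\{|x-p_i|\le x_i(t)\}$ for $i\ne3$, to $\zeta(t)$ on $\{|x-p_3|\le x_3(t)\}$, and to $0$ elsewhere. The above system says that $c_0\star\chi+c_1+\lambda=\dot x_i(t)$ on $[p_i-4,p_i+4]$. Applying the Oleinik--Lax formula on the intervals of monotonicity of $x_i$, we find that the solution with this velocity is
$$u(x,t)=\max\Big(-1,\ \max_i\min\big(\min_{[0,t]}x_i,\ x_i(t)-|x-p_i|\big)\Big).$$
For $t\ge1$, it vanishes on $\{|x-p_3|\le x_3(t)\}$. Hence $\1_{\{u>0\}}\le\chi\le\1_{\{u\ge0\}}$ for both choices of $\zeta$. We obtain two weak solutions, which differ near $p_4$, for every $\lambda\in[-\frac1{10},\frac1{10}]$.
\end{Example}

\section{Uniqueness for nonnegative velocities}\label{sec:pos}

For positive velocities, interior cones were derived from optimal control arguments, and used to bound perimeters, in \cite{bclmt}. When the velocity may vanish, the cones obtained in this way have no uniform height. We compensate for this with a packing argument with variable radii.

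If $b\ge0$, the classical representation formula (see \cite[Appendix B]{bclm}) says that $\{v(\cdot,t)\ge0\}$ is the set reachable from $\{v(\cdot,s)\ge0\}$ by the system
\begin{equation}\label{ctrl}
\dot y(\tau)=b(y(\tau),\tau)\,\alpha(\tau),\qquad|\alpha|\le1,\quad\tau\in[s,t].
\end{equation}
The same is true for the sets $\{v>0\}$. We use the nonsmooth maximum principle \cite[Section 5.1]{clarke} in the following form. If a trajectory ends on the boundary of the reachable set, there is a nonvanishing absolutely continuous $p$ such that $|\dot p|\le L|p|$ and $\dot y=b(y,\tau)\,p/|p|$ a.e.

\begin{Proposition}\label{prop:mink}{\bf (Minkowski content of expanding fronts)}\\
Assume {\bf (H0)} and {\bf (HC)}. Let $b$ be a velocity with $0\le b\le M$, and let $K(t)=\{S[b]u_0(\cdot,t)\ge0\}$. Then $|\cN_r(\partial K(t))|\le Cr$ for $t\in[0,T]$ and $r\in(0,1]$, where $C$ depends only on $N,L,M,T,R_0,h_0,\vartheta_0$.
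\end{Proposition}

\pf{Proposition \ref{prop:mink}}

\step{1. Packing under a cone condition.} Let $F$ be closed, $R>0$ and $\vartheta\in(0,1)$. Consider disjoint balls $B(x_i,r_i)$ with $r_i\le R$, whose centers lie on $\partial F$ and in a closed ball of radius $R$. Suppose that there are unit vectors $\nu_i$ with $B(x_i-h\nu_i,\vartheta h)\subset F$ for $0<h\le\vartheta R$. Then
\begin{equation}\label{pack}
\sum_ir_i^{N-1}\le C(N,\vartheta)R^{N-1}.
\end{equation}
Indeed, after splitting the family into $C(N,\vartheta)$ classes, we may assume that $|x_i-x_j|\le\vartheta R$ and $|\nu_i-\nu|\le\vartheta/2$ for a fixed unit vector $\nu$. Let $\pi$ be the projection onto $\nu^\perp$. If $h=(x_i-x_j)\cdot\nu\ge0$, then $x_j\notin B(x_i-h\nu,\vartheta h/2)$, that is, $|\pi(x_i-x_j)|\ge\vartheta h/2$. Hence $|\pi(x_i-x_j)|\ge\vartheta|x_i-x_j|/3$. If $N=1$, each class is thus a single point. If $N\ge2$, the balls of $\nu^\perp$ with centers $\pi x_i$ and radii $\vartheta r_i/3$ are disjoint and lie in a ball of radius $2R$. This gives \eqref{pack}.

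\step{2. Cones created during one time step.} Let $\delta=1/100$ and $0\le L(t-s)\le\delta$. The function $\ell(x)=\int_s^tb(x,\tau)d\tau$ is $\delta$-Lipschitz. We claim that, for each $x\in\partial K(t)$, there is a unit vector $\nu$ such that
\begin{equation}\label{cone}
\begin{gathered}
\dist(x,\partial K(s))\le2\ell(x),\\
B(x-h\nu,h/2)\subset K(t)\quad\mbox{for }0<h\le\ell(x)/2.
\end{gathered}
\end{equation}
Take a trajectory of \eqref{ctrl} with $y(s)\in K(s)$ and $y(t)=x$. The flow associated with its control is a homeomorphism which sends $K(s)$ into $K(t)$, so $y(s)\in\partial K(s)$. Let $p$ be as above, $\nu=p(t)/|p(t)|$, and let $\Lambda(\tau)=\int_\tau^tb(y(\tau'),\tau')d\tau'$ be the remaining length. Since $\big|p/|p|-\nu\big|\le\delta$ and $b$ is $L$-Lipschitz,
$$|y(\tau)-x+\Lambda(\tau)\nu|\le\delta\Lambda(\tau),\qquad|\ell(x)-\Lambda(s)|\le\delta\Lambda(s).$$
The first part of \eqref{cone} follows. Now fix $\tau$, and let $\rho$ solve $\dot\rho+L\rho=b(y(\tau),\cdot)$ on $[\tau,t]$ with $\rho(\tau)=0$. Then $\rho(t)\ge e^{-\delta}(1-\delta)\Lambda(\tau)$, and $\Bb(y(\tau),\rho(t))\subset K(t)$ by Lemma \ref{lem:ball}. This ball contains $B(x-h\nu,h/2)$ for $h=\Lambda(\tau)$, which proves the claim.

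\step{3. Propagation of a packing bound.} For a $\delta$-Lipschitz function $q:\R^N\to[r,1+MT]$, let $P(t,q)$ be the supremum of $\sum_iq(x_i)^{N-1}$ over the families $x_i\in\partial K(t)$ such that the balls $B(x_i,q(x_i))$ are disjoint. With $s,t,\ell$ as in Step 2 and $\tilde q=\max(q,\ell)$, we claim that
\begin{equation}\label{iter}
P(t,q)\le C(N)\,P(s,\tilde q).
\end{equation}
Choose a maximal family $z_k\in\partial K(s)$ such that the balls $B(z_k,R_k)$, with $R_k=\tilde q(z_k)$, are disjoint. Let $x\in\partial K(t)$. By \eqref{cone} and maximality, there are $z\in\partial K(s)$ and $k$ with $|x-z|\le2\tilde q(x)$ and $|z-z_k|\le\tilde q(z)+R_k$. As $\tilde q$ is $\delta$-Lipschitz, this gives $|x-z_k|\le5R_k$. So the balls $\Bb(z_k,5R_k)$ cover $\partial K(t)$. On the $k$-th ball we have $R_k/2\le\tilde q\le2R_k$.

Take a family $(x_i)$ admissible for $P(t,q)$, and consider its points in $\Bb(z_k,5R_k)$. By volume, at most $C(N)$ of them satisfy $q(x_i)=\tilde q(x_i)$. The others satisfy $\ell(x_i)=\tilde q(x_i)\ge R_k/2$. By \eqref{cone}, estimate \eqref{pack} applies to them with $R=5R_k$ and $\vartheta=1/20$. The points of $\Bb(z_k,5R_k)$ thus contribute at most $C(N)R_k^{N-1}$. Summing over $k$ gives \eqref{iter}.

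\step{4. Conclusion.} Starting from $q\equiv r$ and using \eqref{iter} $\lceil100LT\rceil$ times, we get $P(t,r)\le CP(0,q_0)$ for some $q_0\le1+MT$. By {\bf (HC)} and \eqref{pack}, with $R=R_0+1+MT$ and $\vartheta=\min(\vartheta_0,h_0/R)$, we have $P(0,q_0)\le C$. A maximal family of disjoint balls of radius $r$ centered on $\partial K(t)$ thus has at most $Cr^{1-N}$ elements. The concentric closed balls of radius $3r$ cover $\cN_r(\partial K(t))$.
\epf

\pf{Theorem \ref{th:pos}}
By {\bf (HC)}, $\{u_0\ge0\}$ is the closure of $\{u_0>0\}$. Moreover $\{u_0=0\}$ has no density point, so it is negligible. Existence follows from Theorem \ref{th:exist}.

Let $u_i=S[b_i]u_0$, $i=1,2$, be weak solutions, and let $K_i(t)=\{u_i(\cdot,t)\ge0\}$. We have $b_i\ge0$. Since the flows of \eqref{ctrl} are continuous, $K_i(t)$ is the closure of $\{u_i(\cdot,t)>0\}$. Hence $\{u_i(\cdot,t)=0\}=\partial\{u_i(\cdot,t)>0\}$, which is negligible by Proposition \ref{prop:tube}. So $u_i$ is classical and $\chi_i=\1_{K_i}$ a.e.

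Using the same control in the two systems \eqref{ctrl}, we see that each of $K_1(t)$, $K_2(t)$ lies within distance
$$d(t)=e^{LT}\int_0^t|(b_1-b_2)(\cdot,s)|_\infty\,ds$$
of the other. Their symmetric difference is then contained in $\cN_{d(t)}(\partial K_1(t))\cup\cN_{d(t)}(\partial K_2(t))$. By Proposition \ref{prop:mink} and the boundedness of the sets, its measure is at most $Cd(t)$. Now {\bf (HB)} gives $d(t)\le Cm_0e^{LT}\int_0^td(s)\,ds$. By Gronwall's Lemma $d\equiv0$, and so $u_1=u_2$.
\epf

\end{document}
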